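\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{On Collision Invariants for General Scattering of Convex Particles}
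\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the characterisation of collision invariants of \textsc{Saint-Raymond and Wilkinson} to every convex body other than a ball, in every dimension $d\geq2$. The scattering may be linear, nonlinear or random, provided it conserves energy, linear and angular momentum and the Liouville flux. The invariant need only be measurable and satisfy its functional equation almost everywhere. For spinning balls in dimension $d\geq 3$, the corresponding statement is false.
\end{abstract}

\maketitle

\section{Introduction}

The equilibria and the conservation laws of a dilute gas are determined by the one-particle quantities whose sum is unchanged in a binary collision. For hard spheres these have been known since \textsc{Boltzmann}. Non-spherical particles raise two new difficulties. The geometry of contact depends on the shape of the particles, and the laws of mechanics no longer determine the outcome of a collision. There is therefore a separate functional equation for each shape and each scattering rule.

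In this article we solve these equations simultaneously. We show that a convex particle which is not a ball admits no invariants beyond the expected ones, whichever scattering rule is used.

\subsection{The Boltzmann Equation and Collision Invariants}
Consider a gas of congruent convex particles in $\R^d$. A particle has a centre of mass $x$, an orientation $R\in\mathrm{SO}(d)$, a velocity $v$ and an angular velocity $\Omega\in\so(d)$. We write $E$ for its kinetic energy. The collision operator for the density $f$ has the form
\[
\mathcal{C}(f,f)=\int \big(f'\ov{f}'-f\ov{f}\big)\,|\gamma| .
\]
The integral runs over the contact configurations and the incoming velocities of the second particle, $\gamma$ is the normal relative velocity at the point of contact, and primes denote post-collisional values. If scattering is an involution preserving the flux $|\gamma|\,dv\,d\Omega\,d\ov v\,d\ov\Omega$, the usual symmetrisation gives the H-theorem. The entropy production of a positive density then vanishes exactly when $\varphi=\log f$ satisfies
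\begin{equation}\label{intro}
\varphi(R,v',\Omega')+\varphi(\ov R,\ov v',\ov\Omega')=\varphi(R,v,\Omega)+\varphi(\ov R,\ov v,\ov\Omega)
\end{equation}
for almost every collision. Solutions of \eqref{intro} are called \emph{collision invariants}. In equations of Enskog type the two particles are evaluated at their actual positions, and $\varphi$ may also depend on $x$.

\subsection{Informal Statements of Main Results}
If a particle is invariant under a continuous group of rotations, a frictionless collision cannot change its spin in the directions of symmetry. We denote this part of the spin by $\mu$. It is absent for every planar particle other than a disk. In $\R^3$ it is absent unless the particle is a body of revolution, and for such a body (other than a ball) it is the spin about the axis.

\begin{thm}\label{informal}
Let the particles be congruent to a convex body in $\R^d$, $d\geq 2$, which is not a ball. Consider any scattering law which conserves kinetic energy, linear momentum, angular momentum and the flux. Every measurable function satisfying \eqref{intro} almost everywhere is of the form
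\begin{equation}\label{form}
\varphi=a(R,\mu)+b\cdot v+cE
\end{equation}
almost everywhere, with $a$ measurable, $b\in\R^d$ and $c\in\R$. For frictionless scattering, all these functions are invariants.
\end{thm}

No smoothness, strict convexity or symmetry is assumed, so polytopes are included. For a particle with no continuous symmetry, all such laws have exactly the same invariants. We also allow $\varphi$ to depend on $x$. Then $a$ may depend on $x$, and the only other new invariant is the total angular momentum. For laws which preserve Lebesgue measure instead of the flux, we reach the same conclusion when $\varphi$ is locally integrable in the velocities. The precise statements are \textsc{Theorem} \ref{main} and \textsc{Corollary} \ref{cor} below.

The remaining shapes behave as follows.

\begin{thm}\label{informalballs}
The conclusion of \textsc{Theorem} \ref{informal} holds for disks. For balls in any dimension $d\geq3$ it fails, even for linear scattering.
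\end{thm}

This is the content of \textsc{Propositions} \ref{helicity} and \ref{disk}.

\subsection{Structure of the Article}
Section \ref{known} reviews earlier work and gives two examples which mark the limits of \textsc{Theorem} \ref{informal}. In section \ref{setup} we define collision configurations and scattering laws. Section \ref{mainsec} contains the characterisation of invariants. It rests on a rigidity theorem for touching convex bodies, which is proved in appendix \ref{app}.

\section{Characterisation of Collision Invariants: Known Results and Two Examples}\label{known}

\subsection{State-of-the-art}
For spheres without spin, the invariants are $a+b\cdot v+c|v|^2$. The almost-everywhere problem was treated by \textsc{Cercignani} \cite{Ce} and by \textsc{Arkeryd and Cercignani} \cite{AC}. For differentiable, position-dependent invariants of spheres, see \textsc{Takata and Takahashi} \cite{TT} and the references there.

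\textsc{Saint-Raymond and Wilkinson} \cite{SW} obtained the formula $a(R)+b\cdot v+cE$ for non-circular planar particles which are strictly convex, have analytic boundary and have two orthogonal axes of symmetry. Their scattering is the canonical (frictionless) reflection, and their invariants are measurable and satisfy \eqref{intro} at every point.

\textsc{Wilkinson} \cite{W1} then showed that the conservation laws allow infinitely many other linear scattering families, and asked whether they all have the same invariants. In \cite{W2} he treated invariants of class $C^1$ for non-canonical scattering of smooth convex planar particles, with no symmetry hypothesis. That article also indicates a three-dimensional result for canonical scattering under technical assumptions, and leaves general physical scattering in two and three dimensions for future work. The articles \cite{SW} and \cite{W2} are the closest to ours. Linear collision maps in all dimensions, including no-slip collisions, are studied by \textsc{Cox, Feres and Ward} \cite{CFW}.

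The method of \cite{SW,W2} is to freeze both orientations and study the group generated by the scattering matrices. No such group is available for random scattering. Even for reflections it can be too small. Indeed, for centrally symmetric planar particles with equal orientations, the velocities $v=\ov v=0$, $\ov\Omega=-\Omega$ are grazing at every contact. (This case is an exception to the spanning statement, Proposition 4.5, in the arXiv version of \cite{SW}.) We use instead only the equality of the incoming and outgoing fluxes. Our use of Laplace transforms is in the spirit of the characterisations of the normal law by constancy of regression; see \textsc{Kagan, Linnik and Rao} \cite{KLR}.

\subsection{The Role of Angular Momentum}
For any shape, the linear involution
\[
(v,\ov v,\Omega,\ov\Omega)\mapsto(\ov v,v,-\Omega,-\ov\Omega)
\]
reverses the relative velocity at the point of contact. It conserves energy, linear momentum and the flux, and every function of $v$ is an invariant for it. Conservation of angular momentum therefore cannot be dropped from \textsc{Theorem} \ref{informal}.

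\subsection{An Additional Invariant for Spinning Balls}
\begin{prop}\label{helicity}
For balls in $\R^d$ with $d\geq3$, there is a linear scattering law which conserves energy, linear momentum, angular momentum and the flux, and which has an invariant not of the form \eqref{form}.
\end{prop}
\begin{proof}
Give $\so(d)$ the inner product $\tr(\Omega\,\ov\Omega^{T})$. Since $\dim\so(d)\geq d$, there is a linear map $L:\so(d)\to\R^d$ with $LL^T=I$. Let $n$ be the unit vector along the line of centres, and put
\begin{align*}
v'&=v+\big((\ov v-v)\cdot n\big)n, & \Omega'&=\Omega+\big((L\ov\Omega-L\Omega)\cdot n\big)L^Tn,\\
\ov v'&=\ov v-\big((\ov v-v)\cdot n\big)n, & \ov\Omega'&=\ov\Omega-\big((L\ov\Omega-L\Omega)\cdot n\big)L^Tn .
\end{align*}
This involution exchanges the components of $v,\ov v$ along $n$, and those of $\Omega,\ov\Omega$ along the unit vector $L^Tn$. It conserves energy, linear momentum, orbital angular momentum and total spin. It also reverses $\gamma=(\ov v-v)\cdot n$, and so preserves the flux.

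The pairs $(v,\ov v)$ and $(L\Omega,L\ov\Omega)$ undergo the same orthogonal transformation of $\R^{2d}$. Hence $\varphi=v\cdot L\Omega$ is an invariant. Its gradient in $v$ depends on $\Omega$, which is impossible for \eqref{form}.
\end{proof}

For $d=3$ one may take $\varphi=v\cdot\omega$, where $\omega$ is the angular velocity vector. The law is then equivariant under rotations.

\section{Scattering of Compact, Convex Particles}\label{setup}

\subsection{Particles and their Velocities}
Fix $d\geq2$. A \emph{reference particle} is a compact convex set $\sP\subset\R^d$ with non-empty interior and $\int_\sP y\,dy=0$. As in \cite{SW}, it has unit density. We put $m:=\int_\sP dy$ and $S:=\int_\sP y\otimes y\,dy$.

Let $G$ be the group of rigid motions $g=(x,R)$, acting by $gy=x+Ry$, with its bi-invariant measure $dx\,dR$. Let $\fg$ be the space of \emph{rigid fields}
\[
[b,A]:y\mapsto b+Ay,\qquad b\in\R^d,\ A\in\so(d),
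\]
on which $G$ acts by $(g_*V)(y):=RV(g^{-1}y)$. The state of a particle is a pair $(g,V)\in G\times\fg$. The particle occupies $g\sP$ and has velocity field $V$, so that $v=V(x)$ and $\Omega=DV$. For $\xi=[b,A]$ we define
\begin{equation}\label{ip}
(V,\xi)_g:=\int_{g\sP}V\cdot\xi\,dy=m\,v\cdot\xi(x)+\tr\big(\Omega RSR^TA^T\big),\qquad E_g(V):=\tfrac12(V,V)_g .
\end{equation}
Thus $E_g$ is the kinetic energy. The numbers $(V,\xi)_g$ are the components of linear momentum and of angular momentum about the origin. We omit the subscript when $g$ is the identity, and note that $(g_*V,g_*\xi)_g=(V,\xi)$. Gradients with respect to $(\cdot,\cdot)_g$ are written $\grad_g$. All bilinear forms are extended bilinearly to the complexification $\fg_{\mathbb C}$.

A \emph{contact element} is a pair $\ell=(y,n)\in\R^d\times\Sp$. We write
\[
g\ell:=(gy,Rn),\qquad \ell^-:=(y,-n),\qquad \langle V,\ell\rangle:=n\cdot V(y).
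\]
We say that $\ell$ \emph{supports} a convex body if $y$ lies in the body and $n$ is an outer normal there.

Let $\cU$ be the set of $u\in\Sp$ for which $y\mapsto u\cdot y$ has a unique maximiser $q(u)$ on $\sP$, and put $\ell_u:=(q(u),u)$. This is the set of directions at which the support function is differentiable. Hence $\cU$ has full measure, and $q$ is continuous on $\cU$ (\cite{Ro}, Theorems 25.1 and 25.5).

\subsection{Continuous Symmetries}
Let $\fk$ be the set of $\kappa\in\fg$ whose flow $e^{\tau\kappa}$ preserves $\sP$. Such a flow fixes the centre of mass, so $\kappa(0)=0$.

\begin{lem}\label{sym}
If $\kappa\in\fk$, then $\langle\kappa,\ell\rangle=0$ for every $\ell$ which supports $\sP$. Conversely, if $\kappa\in\fg$ and $\langle\kappa,\ell_u\rangle=0$ for all $u\in\cU$, then $\kappa\in\fk$.
\end{lem}
\begin{proof}
For the first claim, $\tau\mapsto n\cdot e^{\tau\kappa}y$ is maximal at $\tau=0$.

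For the second, let $R_\tau$ be the linear part of $e^{\tau\kappa}$, and let $H(\tau,u)$ be the support function of $e^{\tau\kappa}\sP$, which is locally Lipschitz. For almost every $(\tau,u)$, the derivative $\partial_\tau H$ exists and $u':=R_\tau^Tu\in\cU$. The function $\tau'\mapsto u\cdot e^{\tau'\kappa}q(u')$ then touches $H(\cdot,u)$ from below at $\tau$. Hence $\partial_\tau H=\langle\kappa,\ell_{u'}\rangle=0$, and $H$ does not depend on $\tau$.
\end{proof}

In particular, $\fk$ is a linear subspace. Let $\fm$ be its orthogonal complement for $(\cdot,\cdot)$, and put $\fk_g:=g_*\fk$ and $\fm_g:=g_*\fm$. Fields in $\fk_g$ vanish at $x$, so $\fm_g$ contains all translations $[p,0]$. We define
\[
\mu(g,V):=\text{the orthogonal projection of }g_*^{-1}V\text{ onto }\fk .
\]
It depends only on $R$ and $\Omega$.

Define $N_u\in\fg$ by $(N_u,\cdot)=\langle\cdot,\ell_u\rangle$. By \textsc{Lemma} \ref{sym}, the fields $N_u$ with $u\in\cU$ span $\fm$. In an orthonormal eigenbasis of $S$, with eigenvalues $S_i>0$, formula \eqref{ip} gives
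\begin{equation}\label{Au}
N_u=[u/m,A_u],\qquad (A_u)_{ij}=\frac{u_iq_j(u)-u_jq_i(u)}{S_i+S_j}.
\end{equation}
If every $A_u$ vanishes, then $\fk$ contains all rotations about the origin, and $\sP$ is a ball.

\subsection{Parameterising Collision Configurations}
For $h=(z,Q)\in G$, the bodies $\sP$ and $h\sP$ touch without interpenetrating exactly when $z\in\partial(\sP-Q\sP)$. A \emph{collision configuration} is a pair $\beta=(g,\ov g)$ with $\ov g=gh$ for such an $h$.

A property holds for \emph{almost every} $\beta$ if it holds for almost every $Q$, for $\mathcal H^{d-1}$-almost every $z\in\partial(\sP-Q\sP)$, and then for almost every $g$. This is the measure which appears in the collision operator. Parameterising $z$ by its direction, as in \cite{SW}, gives the same null sets.

For almost every $z$, the body $\sP-Q\sP$ has a unique outer unit normal $n$ at $z$. We put $\ell(h):=(y,n)$, where $y\in\sP\cap h\sP$. If there are several points of contact, any choice may be made. Then $\ell(h)$ supports $\sP$ and $\ell(h)^-$ supports $h\sP$. The normal relative velocity is
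\[
\gamma_\beta(V,\ov V):=\langle\ov V-V,\,g\ell(h)\rangle .
\]
The pre- and post-collisional velocities form the half-spaces $\Sigma_\beta^-:=\{\gamma_\beta<0\}$ and $\Sigma_\beta^+:=\{\gamma_\beta>0\}$ of $\fg\times\fg$.

\subsection{Scattering Laws}
\begin{defn}\label{law}
Let $s\geq0$. A \textbf{scattering law of order $s$} assigns to almost every $\beta$ a measure $\pi_\beta$ on $\Sigma_\beta^-\times\Sigma_\beta^+$ with the following properties.
\begin{enumerate}
\item[(i)] Its marginals are the restrictions of $|\gamma_\beta|^s\,dV\,d\ov V$ to $\Sigma_\beta^-$ and to $\Sigma_\beta^+$.
\item[(ii)] For $\pi_\beta$-almost every $(V,\ov V;V',\ov V')$ and all $\xi\in\fg$,
\begin{align*}
E_g(V')+E_{\ov g}(\ov V')&=E_g(V)+E_{\ov g}(\ov V),\\
(V',\xi)_g+(\ov V',\xi)_{\ov g}&=(V,\xi)_g+(\ov V,\xi)_{\ov g}.
\end{align*}
\end{enumerate}
\end{defn}

No regularity in $\beta$ is required. A conservative map $\sigma_\beta$ which carries the first marginal to the second defines such a measure on its graph. The principal case is $s=1$, which says that the flux of Liouville measure is preserved. The definition covers the following laws.

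\smallskip
\noindent\emph{Linear scattering.} A linear map which satisfies (ii) and sends $\Sigma_\beta^-$ into $\Sigma_\beta^+$ is orthogonal for the energy. It therefore reverses $\gamma_\beta$, and has every order $s$. This includes the linear families of \cite{CFW,W1,W2}.

\smallskip
\noindent\emph{Canonical scattering.} Let $N,\ov N\in\fg$ represent the functional $\langle\cdot,g\ell(h)\rangle$ with respect to $(\cdot,\cdot)_g$ and $(\cdot,\cdot)_{\ov g}$. The \emph{canonical law} is the reflection
\begin{equation}\label{canon}
V'=V+\lambda N,\qquad \ov V'=\ov V-\lambda\ov N,\qquad \lambda=\frac{2\gamma_\beta(V,\ov V)}{(N,N)_g+(\ov N,\ov N)_{\ov g}} .
\end{equation}
It is the reflection in the collision normal studied in \cite{SW}, and it satisfies (ii). By \textsc{Lemma} \ref{sym} we have $N\in\fm_g$ and $\ov N\in\fm_{\ov g}$, so it conserves $\mu$ for each particle separately.

\smallskip
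\noindent\emph{Random scattering.} One may draw the outgoing velocities from the flux on $\Sigma_\beta^+$, conditioned on the total energy and momenta. This law has order $1$.

\smallskip
\noindent\emph{Maps with unit Jacobian.} The physical scattering maps of \cite{W2} are the possibly nonlinear $C^1$ maps with Jacobian $-1$ which satisfy (ii) and send $\{\gamma_\beta\le0\}$ into $\{\gamma_\beta\ge0\}$. Such a map is a proper local diffeomorphism of $\fg\times\fg$, hence a diffeomorphism. It preserves volume and each energy ball, so it maps $\Sigma_\beta^-$ onto $\Sigma_\beta^+$ up to a null set. It therefore has order $0$.

\section{Collision Invariants for Compact, Convex Particles}\label{mainsec}

\begin{defn}
Let $\cS=\{\pi_\beta\}$ be a scattering law. A measurable function $\varphi:G\times\fg\to\R$ is an \textbf{$\cS$-collision invariant} if, for almost every $\beta=(g,\ov g)$,
\begin{equation}\label{inv}
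\varphi(g,V')+\varphi(\ov g,\ov V')=\varphi(g,V)+\varphi(\ov g,\ov V)\qquad\pi_\beta\text{-almost everywhere}.
\end{equation}
\end{defn}

The marginals of $\pi_\beta$ are absolutely continuous, so this property is unaffected by changing $\varphi$ on a null set. We may therefore take $\varphi$ to be Borel.

\begin{thm}[Characterisation of Collision Invariants]\label{main}
Let $\sP\subset\R^d$ be a reference particle which is not a ball. Let $\cS$ be a scattering law of order $s$, and let $\varphi$ be an $\cS$-collision invariant. Suppose either that $s=1$, or that $\varphi(g,\cdot)$ is locally integrable for almost every $g$. Then
\begin{equation}\label{answer}
\varphi(g,V)=a\big(g,\mu(g,V)\big)+(V,\xi_0)_g+cE_g(V)\qquad\text{almost everywhere},
\end{equation}
for some $\xi_0\in\fg$, $c\in\R$ and measurable $a:G\times\fk\to\R$.

Conversely, every function \eqref{answer} is an invariant of the canonical law. If $\fk=\{0\}$, it is an invariant of every scattering law.
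\end{thm}

\begin{cor}\label{cor}
Suppose in addition that $\varphi=\varphi(R,v,\Omega)$ does not depend on $x$. Then $\varphi=a(R,\mu)+b\cdot v+cE_g$ almost everywhere, for some $b\in\R^d$, $c\in\R$ and measurable $a$.

If $\varphi$ satisfies \eqref{inv} for the reflections \eqref{canon} at all velocities, all collision configurations and all common contact elements, then this formula holds at every point.
\end{cor}

For $d=2$, the last assertion is the main theorem of \cite{SW} with the hypotheses of symmetry, analyticity and strict convexity removed. The corollary also answers the question of \cite{W1} for linear families: if $\sP$ has no continuous symmetry, they all have the same measurable invariants.

\begin{rem}
Two points are not settled here. For laws which are not of order $1$, we do not know whether local integrability can be dropped. When $\fk\neq\{0\}$, we do not determine which functions $a(g,\mu)$ remain invariant under a given non-canonical law.
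\end{rem}

The converse part of \textsc{Theorem} \ref{main} is immediate from \textsc{Definition} \ref{law} and the conservation of $\mu$ by \eqref{canon}. We turn to the direct part.

\subsection{Velocity Fields which Graze at Every Contact}
The key result is the following. It is proved in appendix \ref{app} for every reference particle, balls included.

\begin{thm}\label{rigid}
Let $U:G\to\fg$ be measurable, and suppose that $\gamma_\beta(U(g),U(\ov g))=0$ for almost every $\beta=(g,\ov g)$. Then there is $Y\in\fg$ such that $U(g)-Y\in\fk_g$ for almost every $g$.
\end{thm}

We need a version with parameters.

\begin{lem}\label{param}
Let $\cO$ be an open subset of a Euclidean space. For each $g$, let $U_g:\cO_g\to\fg_{\mathbb C}$ be smooth on an open set $\cO_g\subseteq\cO$ of full measure, with $(g,\zeta)\mapsto U_g(\zeta)$ measurable. Suppose that, for almost every $\beta$,
\[
\gamma_\beta\big(U_g(\zeta),U_{\ov g}(\zeta)\big)=0\qquad\text{for all }\zeta\in\cO_g\cap\cO_{\ov g}.
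\]
Then there are a set $G_0\subseteq G$ of full measure, a finite intersection $\cO_*$ of the sets $\cO_g$, and a smooth map $Y:\cO_*\to\fg_{\mathbb C}$ such that
\[
(U_g(\zeta),\eta)_g=(Y(\zeta),\eta)_g\qquad\text{for all } g\in G_0,\ \zeta\in\cO_g\cap\cO_*,\ \eta\in\fm_g .
\]
\end{lem}
\begin{proof}
By Fubini's theorem, there is a countable dense set of points $\zeta$, each of which lies in $\cO_g$ for almost every $g$. For each of them, apply \textsc{Theorem} \ref{rigid} to the real and imaginary parts of $g\mapsto U_g(\zeta)$. This gives fields $Y(\zeta)$ and a set $G_0$ of full measure such that $\zeta\in\cO_g$ and the claimed identity holds, for all these $\zeta$ and all $g\in G_0$.

Choose $g_0,\dots,g_d\in G_0$ with affinely independent centres $x_i$. Taking $\eta$ to be a translation gives $Y(\zeta)(x_i)=U_{g_i}(\zeta)(x_i)$. A rigid field is recovered from its values at the $x_i$ by a fixed linear map. Hence $Y$ extends smoothly to $\cO_*:=\bigcap_i\cO_{g_i}$, and the identity extends by continuity.
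\end{proof}

\subsection{Fields which are Gradients for Every Position of the Particle}
The hypothesis that $\sP$ is not a ball enters the proof of \textsc{Theorem} \ref{main} only through the next result.

\begin{prop}\label{scalar}
Suppose $\sP$ is not a ball. Let $Y$ be a smooth map from a connected open subset of $\fg$ to $\fg_{\mathbb C}$. Suppose that, for almost every $g$ and all $\xi$, the form $(\eta,\eta')\mapsto(DY(\xi)\eta,\eta')_g$ is symmetric on $\fm_g$. Then $Y(\xi)=\alpha\xi+\xi_1$ for some $\alpha\in\mathbb C$ and $\xi_1\in\fg_{\mathbb C}$.
\end{prop}
\begin{proof}
We may assume that $Y$ is real. Fix $\xi$ and put $B:=DY(\xi)$. By continuity, the symmetry holds for every $g$. We show that $B$ is scalar.

\emph{Translations.} Write $B[p,0]=[B_0p,C(p)]$. Symmetry on translations says that $p'\cdot(B_0p+C(p)x)$ is symmetric in $(p,p')$ for every $x$. So $B_0$ is symmetric. The trilinear form $p'\cdot C(p)x$ is symmetric in $(p,p')$ and skew in $(p',x)$, and hence vanishes. Thus $B[p,0]=[B_0p,0]$.

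\emph{Rotations.} Write $B[0,A]=[B_1(A),B_2(A)]$. Let $u\in\cU$, $g=(x,R)$ and $A=RA_uR^T$. The field $\eta:=g_*[0,A_u]=[-Ax,A]$ lies in $\fm_g$ and vanishes at $x$, so it is orthogonal to all translations. Hence $(B\eta,[p,0])_g=(B[p,0],\eta)_g=0$ for all $p$, which means that
\[
0=(B\eta)(x)=-B_0Ax+B_1(A)+B_2(A)x .
\]
Since $x$ is arbitrary, we obtain
\begin{equation}\label{B12}
B_1(A)=0,\qquad B_2(A)=B_0A
\end{equation}
for all $A$ in the span $\mathfrak i$ of the matrices $RA_uR^T$.

\emph{The space $\mathfrak i$ is $\so(d)$.} It is invariant under conjugation by $\mathrm{SO}(d)$, and it is non-zero because $\sP$ is not a ball. For $d\neq4$ this suffices. For $d=4$, the only proper non-zero invariant subspaces are those of self-dual and of anti-self-dual matrices. For a non-zero $A$ in either of them, the three numbers
\[
A_{12}A_{34},\qquad A_{13}A_{42},\qquad A_{14}A_{23}
\]
are all non-negative or all non-positive, and are not all zero. For $A=A_u$, formula \eqref{Au} shows that they are positive multiples of the corresponding numbers for $u\wedge q(u)$. The latter add up to the Pfaffian of $u\wedge q(u)$, which is zero. So a non-zero $A_u$ lies in neither subspace.

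By \eqref{B12}, the matrix $B_0A$ is skew for all $A\in\so(d)$. The symmetric matrix $B_0$ therefore commutes with $\so(d)$, and so $B_0=\alpha I$. Using \eqref{B12} again, $B=\alpha\,\mathrm{Id}$.

In linear co-ordinates we now have $\partial_iY_j=\alpha(\xi)\delta_{ij}$. Choosing $i\neq k$ gives $\partial_k\alpha=\partial_i\partial_kY_i=0$, so $\alpha$ is constant.
\end{proof}

\subsection{Rewriting the Functional Identity}\label{rewrite}
Suppose $s=1$, and fix a real number $t\neq0$. For $\theta>0$ and $\xi\in\fg$, define
\[
\rho_g(V):=e^{it\varphi(g,V)-\theta E_g(V)},\qquad Z_g(\theta,\xi):=\int_\fg\rho_g(V)\,e^{(V,\xi)_g}\,dV .
\]
The integral converges whatever the size of $\varphi$. It is real-analytic in $(\theta,\xi)$ and extends to an entire function of $\xi$. By uniqueness of Fourier transforms, $Z_g(\theta,\cdot)$ is not identically zero. Hence $\cO_g:=\{Z_g\neq0\}$ is open and of full measure in $(0,\infty)\times\fg$.

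For almost every $\beta$ and all $(\theta,\xi)$, the function
\[
\Psi(V,\ov V):=\rho_g(V)\,\rho_{\ov g}(\ov V)\,e^{(V,\xi)_g+(\ov V,\xi)_{\ov g}}
\]
takes the same value before and after collision, $\pi_\beta$-almost everywhere. Its integrals against the two marginals of $\pi_\beta$ therefore agree, which means that
\[
\int_{\fg\times\fg}\Psi\,\gamma_\beta\,dV\,d\ov V=0 .
\]
This is the only way in which the scattering law is used. Since $\Psi$ is a product and $\gamma_\beta$ is linear, we may divide by $Z_gZ_{\ov g}$ to obtain
\[
\gamma_\beta(U_g,U_{\ov g})=0\quad\text{on }\cO_g\cap\cO_{\ov g},\qquad\text{where}\quad U_g:=\frac1{Z_g}\int_\fg V\rho_g(V)\,e^{(V,\xi)_g}\,dV=\frac{\grad_gZ_g}{Z_g}.
\]
Apply \textsc{Lemma} \ref{param}, and choose an open interval $I$ and an open ball $\mathcal B\subset\fg$ with $I\times\mathcal B\subset\cO_*$. By continuity,
\begin{equation}\label{logder}
\partial_\eta Z_g=(Y,\eta)_g\,Z_g\quad\text{on }I\times\mathcal B,\qquad\text{for all }g\in G_0,\ \eta\in\fm_g .
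\end{equation}

Fix $\theta\in I$. Differentiating \eqref{logder} in the direction $\eta'\in\fm_g$ gives
\[
\partial_{\eta'}\partial_\eta Z_g=\big((DY\eta',\eta)_g+(Y,\eta)_g(Y,\eta')_g\big)Z_g .
\]
So $(DY\eta',\eta)_g$ is symmetric on $\fm_g$ wherever $Z_g\neq0$, and by density on all of $\mathcal B$. \textsc{Proposition} \ref{scalar} and analytic continuation now give $\alpha\in\mathbb C$ and $\xi_1\in\fg_{\mathbb C}$ such that, for almost every $g$,
\begin{equation}\label{gauss}
\partial_\eta Z_g(\theta,\xi)=(\alpha\xi+\xi_1,\eta)_g\,Z_g(\theta,\xi)\qquad\text{for all }\xi\in\fg_{\mathbb C},\ \eta\in\fm_g .
\end{equation}

\subsection{Inversion of the Transform}
The next proposition completes the proof of \textsc{Theorem} \ref{main} when $s=1$. It holds for every reference particle.

\begin{prop}\label{invert}
Suppose that, for each $t\in\{1,\sqrt2\}$, identity \eqref{gauss} holds for almost every $g$, with $\theta$, $\alpha$ and $\xi_1$ independent of $g$. Then $\varphi$ is of the form \eqref{answer}.
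\end{prop}
\begin{proof}
For imaginary $\xi$, identity \eqref{gauss} is the Fourier transform of the distributional equation
\[
\alpha\,\partial_\eta\rho_g+(V-\xi_1,\eta)_g\,\rho_g=0,\qquad\eta\in\fm_g .
\]
Since $\rho_g$ never vanishes, $\alpha\neq0$. Put $\alpha':=\alpha^{-1}-\theta$ and $\xi':=-\alpha^{-1}\xi_1$. The equation says that
\[
\exp\big(it\varphi(g,V)+\alpha'E_g(V)+(V,\xi')_g\big)
\]
is invariant, almost everywhere, under translations of $V$ by $\fm_g$. So is its modulus. Translating by the fields $[p,0]$ shows that $\operatorname{Re}\alpha'=0$, and that $\operatorname{Re}\xi'$ vanishes at almost every $x$. Hence $\operatorname{Re}\xi'=0$.

There are therefore $c_t\in\R$ and $\xi^t\in\fg$ with the following property. Put $\psi_t:=\varphi-c_tE_g-(\cdot,\xi^t)_g$. For almost every $g$,
\[
\delta_t(V,\eta):=\psi_t(g,V+\eta)-\psi_t(g,V)\in\frac{2\pi}{t}\mathbb Z\qquad\text{for almost every }(V,\eta)\in\fg\times\fm_g .
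\]
The difference $\delta_1-\delta_{\sqrt2}$ is a polynomial in $(V,\eta)$ which almost everywhere takes values in a countable set. It is therefore constant, and it vanishes at $\eta=0$. Thus, almost everywhere,
\[
\delta_1=\delta_{\sqrt2}\in2\pi\mathbb Z\cap\sqrt2\,\pi\mathbb Z=\{0\}.
\]
By Fubini's theorem, $\psi_1$ agrees almost everywhere with a measurable function of $g$ and $\mu(g,V)$.
\end{proof}

\subsection{Scattering Laws of Arbitrary Order}
Now let $s\geq0$ be arbitrary, and let $\varphi(g,\cdot)$ be locally integrable. Put
\[
\mathcal B_\varepsilon:=\{(W,\ov W):E_g(W)+E_{\ov g}(\ov W)<\varepsilon^2\}.
\]
For $\xi\in\fg$, the quantity $E_g(V-\xi)+E_{\ov g}(\ov V-\xi)$ is conserved in a collision, and $\gamma_\beta(\xi,\xi)=0$. Comparing the two marginals as before, we find for almost every $\beta$, all $\xi$ and all $\varepsilon>0$ that
\begin{equation}\label{linear}
\int_{\mathcal B_\varepsilon}\big(\varphi(g,\xi+W)+\varphi(\ov g,\xi+\ov W)\big)\,|\gamma_\beta|^s\sgn\gamma_\beta\;dW\,d\ov W=0,
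\end{equation}
where $\gamma_\beta=\gamma_\beta(W,\ov W)$.

Let $\varphi_j(g,\cdot)$ be the convolution of $\varphi(g,\cdot)$ with a smooth, compactly supported approximate identity on $\fg$ which does not depend on $g$. Then $\varphi_j$ also satisfies \eqref{linear}. Put $U_g(\xi):=\grad_g\varphi_j(g,\xi)$, and expand the integrand for $\varphi_j$ to first order in $(W,\ov W)$. The constant term integrates to zero. By rotational symmetry of $\mathcal B_\varepsilon$, the linear term gives $C_\varepsilon\,\gamma_\beta(U_g(\xi),U_{\ov g}(\xi))$, where $C_\varepsilon$ is a fixed positive multiple of $\int_{\mathcal B_\varepsilon}|\gamma_\beta|^{s+1}$. The remainder is $O(\varepsilon C_\varepsilon)$. Letting $\varepsilon\to0$, we get
\[
\gamma_\beta(U_g(\xi),U_{\ov g}(\xi))=0 .
\]

\textsc{Lemma} \ref{param} gives a smooth $Y:\fg\to\fg$ with $\partial_\eta\varphi_j(g,\cdot)=(Y,\eta)_g$ for almost every $g$ and all $\eta\in\fm_g$. Second derivatives of $\varphi_j$ are symmetric, so \textsc{Proposition} \ref{scalar} applies. Hence, for some $c_j\in\R$ and $\xi^j\in\fg$,
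\[
\partial_\eta\varphi_j(g,V)=(c_jV+\xi^j,\eta)_g,\qquad\eta\in\fm_g .
\]
The left-hand side converges in distributions as $j\to\infty$. Taking $\eta=[p,0]$, we see that $c_j$ converges and that $\xi^j(x)$ converges for almost every $x$. So $c_j\to c$ and $\xi^j\to\xi_0$, say. In the limit, $\varphi-cE_g-(\cdot,\xi_0)_g$ has zero derivative along $\fm_g$, which is \eqref{answer}. This completes the proof of \textsc{Theorem} \ref{main}.\qed

\subsection{Invariants which do not Depend on Position}
\begin{proof}[Proof of Corollary \ref{cor}]
Adding $[p,0]$ to $V$ does not change $\mu$. So \eqref{answer} gives, almost everywhere,
\[
\varphi(R,v+p,\Omega)-\varphi(R,v,\Omega)=m\,p\cdot\xi_0(x)+cm\big(p\cdot v+\tfrac12|p|^2\big).
\]
The left-hand side does not depend on $x$. Hence $\xi_0$ is a translation, and $(V,\xi_0)_g=b\cdot v$ for some $b\in\R^d$. Fixing a typical $x$ in \eqref{answer} proves the first assertion.

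For the second, put $\psi:=\varphi-b\cdot v-cE_g$, which satisfies the same pointwise identity as $\varphi$. Fix any $g$, any $V$ and any $u\in\cU$.

The function $\ov u\mapsto(N_{\ov u},N_{\ov u})$ is continuous on $\cU$, and it is not constant. Indeed, $A_{\ov u}=0$ when $\ov u$ is the direction of a point of $\sP$ farthest from the origin, whereas some $A_{\ov u}$ is non-zero. So $(N_{\ov u},N_{\ov u})\neq(N_u,N_u)$ for a set of $\ov u\in\cU$ of positive measure. We can therefore choose $\ov R$ such that $\ov u:=-\ov R^TRu$ lies in this set, and such that $\psi=a(\ov R,\mu)$ for almost all velocities at the orientation $\ov R$. Choose $\ov x$ so that $\ov g\ell_{\ov u}=(g\ell_u)^-$.

In \eqref{canon} we then have $N=g_*N_u$ and $\ov N=-\ov g_*N_{\ov u}$. For our fixed $V$, the affine map $\ov V\mapsto\ov V'$ has determinant
\[
\frac{(N_u,N_u)-(N_{\ov u},N_{\ov u})}{(N_u,N_u)+(N_{\ov u},N_{\ov u})}\neq0,
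\]
and it preserves $\mu$. Hence $\psi(\ov g,\ov V')=\psi(\ov g,\ov V)$ for almost every $\ov V$. Since $\lambda$ is a non-constant affine function of $\ov V$, it follows that $\psi(g,V+\lambda N)=\psi(g,V)$ for almost every $\lambda\in\R$.

This holds for every $V$, so $\psi(g,\cdot)$ is constant on every line parallel to $g_*N_u$. These directions span $\fm_g$. Thus $\psi$ is a function of $R$ and $\mu$ at every point.
\end{proof}

\subsection{The Case of Hard Disks}
\begin{prop}\label{disk}
Let $\sP\subset\R^2$ be a disk, and let $\cS$ be a scattering law of order $1$. Every $\cS$-collision invariant which does not depend on $x$ is almost everywhere of the form $a(R,\Omega)+b\cdot v+cE_g$.
\end{prop}
\begin{proof}
It suffices to prove \eqref{gauss} for each $t\neq0$. \textsc{Proposition} \ref{invert} and the first paragraph of the preceding proof then apply unchanged.

Write rigid fields as $\xi(y)=b_0+\omega y^\perp$, and put $J:=\int_\sP|y|^2dy$. By \eqref{ip}, we have $Z_g(\theta,\xi)=\cZ_R(\theta,\xi(x),\omega)$ for a real-analytic function $\cZ_R(\theta,k,\omega)$ which does not depend on $x$. Differentiating under the integral sign gives
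\begin{equation}\label{heat}
-2\,\partial_\theta\cZ_R=m^{-1}\Delta_k\cZ_R+J^{-1}\partial_\omega^2\cZ_R .
\end{equation}

The derivation of \eqref{logder} is valid for disks, and $\fm_g$ is now the space of translations. For almost every $R$, identity \eqref{logder} holds for almost every $x$, and so for all $x$. Fix $b_0$ and an open rectangle of pairs $(\theta,\omega)$, with $\omega\neq0$, such that $(\theta,\xi)\in I\times\mathcal B$. As $x$ varies, $k=b_0+\omega x^\perp$ covers $\R^2$. In terms of $k$ we have $Y(\theta,\xi)(x)=\alpha k+b_1$, where $\alpha\in\mathbb C$ and $b_1\in\mathbb C^2$ are smooth functions of $(\theta,\omega)$. Thus
\begin{equation}\label{diskode}
\nabla_k\cZ_R=m(\alpha k+b_1)\cZ_R,\qquad\text{and so}\qquad\cZ_R=\chi_R(\theta,\omega)\,e^{m(\alpha|k|^2/2+b_1\cdot k)} .
\end{equation}
By analyticity of $\cZ_R$, the factor $\chi_R$ is non-zero on a dense set.

Insert this expression in \eqref{heat} and divide by $\cZ_R$, to obtain an identity between polynomials in $k$. The terms of degree four give $\partial_\omega\alpha=0$. Those of degree two then show that $(k\cdot\partial_\omega b_1)^2$ is a multiple of $k_1^2+k_2^2$. The first quadratic form has rank at most one and the second has rank two, so $\partial_\omega b_1=0$.

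For fixed $\theta$, the coefficients $\alpha$ and $b_1$ are therefore constant. By analytic continuation, \eqref{diskode} is \eqref{gauss} with $\xi_1=[b_1,0]$.
\end{proof}

\appendix

\section{On Fields which Preserve Contact}\label{app}

We prove \textsc{Theorem} \ref{rigid}. For a ball, it says in particular that a measurable vector field which infinitesimally preserves one distance is rigid. It may thus be seen as an infinitesimal version, for convex bodies, of the theorem of \textsc{Beckman and Quarles} \cite{BQ}. The use of iterated differences goes back to Fr\'echet's characterisation of polynomials.

We repeatedly use the fact that translations act continuously on measurable functions, for local convergence in measure. This applies in particular to right translations on $G$. Throughout, $U$ satisfies the hypothesis of \textsc{Theorem} \ref{rigid}.

We first pass from almost every contact to every contact between exposed points. For a polytope, the latter form a null set.

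\begin{lem}\label{closure}
Let $u,\ov u\in\cU$ and $h\in G$ satisfy $h\ell_{\ov u}=\ell_u^-$. Then $\langle U(g)-U(gh),g\ell_u\rangle=0$ for almost every $g$.
\end{lem}
\begin{proof}
Let $\mathcal T$ be the set of $(h,y,n)\in G\times\R^d\times\R^d$ such that
\[
Rn\cdot\big(U(g)-U(gh)\big)(gy)=0\qquad\text{for almost every }g=(x,R).
\]
This set is closed, and its defining condition is linear in $n$. Call $Q$ \emph{typical} if $(h,\ell(h))\in\mathcal T$ for almost every $z\in\partial(\sP-Q\sP)$, where $h=(z,Q)$. Almost every $Q$ is typical.

Let $Q$ be typical, and suppose that $u\in\cU$ is an outer normal of $\sP-Q\sP$ at $z$. Then $\sP\cap h\sP=\{q(u)\}$ for $h=(z,Q)$. We claim that $(h,q(u),u)\in\mathcal T$.

Near $z$, the boundary of $\sP-Q\sP$ is the graph of a convex function. At an interior point of its domain, the subdifferential of a convex function is the closed convex hull of the limits of gradients at nearby points. Moreover, the gradient is continuous on the set where it exists (\cite{Ro}, Theorems 25.6 and 25.5). The nearby points may therefore be taken in any set of full measure. Hence $u$ is a linear combination of limits $n=\lim n_j$, where $h_j=(z_j,Q)\to h$, $\ell(h_j)=(y_j,n_j)$ and $(h_j,y_j,n_j)\in\mathcal T$. Every limit point of $(y_j)$ lies in $\sP\cap h\sP$, so $y_j\to q(u)$. Each such $(h,q(u),n)$ therefore lies in $\mathcal T$, and the claim follows by linearity.

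Now let $h=(z,Q)$ be as in the statement, so that $Q\ov u=-u$ and $z=q(u)-Qq(\ov u)$. Take typical $Q_j\to Q$, and let $\ov y_j$ maximise $y\mapsto-u\cdot Q_jy$ on $\sP$. Since $\ov u\in\cU$, we have $\ov y_j\to q(\ov u)$. The vector $u$ is an outer normal of $\sP-Q_j\sP$ at $z_j:=q(u)-Q_j\ov y_j$. By the claim, $((z_j,Q_j),q(u),u)\in\mathcal T$. Let $j\to\infty$.
\end{proof}

Let $\cF$ be the space of measurable functions $F$ on $\R^d\times\Sp$, modulo null sets, with the following two properties.
\begin{enumerate}
\item[(F1)] $F(\ell^-)=-F(\ell)$.
\item[(F2)] There is a measurable $W:G\to\fg$ such that, for each $u\in\cU$, we have $F(g\ell_u)=\langle W(g),g\ell_u\rangle$ for almost every $g$.
\end{enumerate}
For any $\ell$, the map $g\mapsto g\ell$ carries the measure on $G$ to a multiple of $dy\,dn$, so (F2) makes sense. The space $\cF$ is invariant under translations in $y$. It contains $F_Y:=\langle Y,\cdot\rangle$ for every $Y\in\fg$.

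\begin{lem}\label{descend}
There is $F\in\cF$ which satisfies \textup{(F2)} with $W=U$.
\end{lem}
\begin{proof}
Put $f_u(g):=\langle U(g),g\ell_u\rangle$. \textsc{Lemma} \ref{closure} says that $f_u(g)=-f_{\ov u}(gh)$ almost everywhere, whenever $h\ell_{\ov u}=\ell_u^-$.

The group $G$ acts transitively on contact elements. Fix $u_0\in\cU$, and choose $h$ with $h\ell_{u_0}=\ell_{u_0}^-$. If $k$ lies in the compact stabiliser of $\ell_{u_0}$, then $kh$ has the same property as $h$. So, almost everywhere,
\[
f_{u_0}(gk)=-f_{u_0}(gkh)=f_{u_0}(g).
\]
Averaging $\arctan f_{u_0}(gk)$ over $k$ shows that $f_{u_0}(g)=F(g\ell_{u_0})$ almost everywhere, for some measurable $F$.

Given $u\in\cU$, choose instead $h$ with $h\ell_{u_0}=\ell_u^-$. Then $f_u(g)=-F(g\ell_u^-)$ almost everywhere. The case $u=u_0$ gives (F1), and the general case then gives (F2).
\end{proof}

It remains to show that every $F\in\cF$ equals some $F_Y$. Let $D$ be the diameter of $\sP$, let $r:=\dim\fm$, and put $\Delta_pF(y,n):=F(y+p,n)-F(y,n)$.

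\begin{lem}\label{period}
Every $F\in\cF$ satisfies $F(y+Dn,n)=F(y,n)$ almost everywhere. Moreover, $\Delta_{p_1}\cdots\Delta_{p_r}F=0$ for all $p_1,\dots,p_r\in\R^d$.
\end{lem}
\begin{proof}
Take $y_+,y_-\in\sP$ with $y_+-y_-=Du$ and $|u|=1$. The body $\sP$ lies in the ball of radius $D$ about each of these points. Hence $\pm u\in\cU$ and $q(\pm u)=y_\pm$. Every rigid field satisfies $u\cdot V(y_+)=u\cdot V(y_-)$. So (F2) and (F1) give, for almost every $g$,
\[
F(g\ell_u)=-F(g\ell_{-u})=F\big(g(y_+-Du,u)\big).
\]
This is the first assertion.

For arbitrary $u\in\cU$, put $f_u(g):=F(g\ell_u)=(g_*^{-1}W(g),N_u)$. For functions on $G$, write
\[
T_pf(x,R):=f(x+Rp,R)-f(x,R).
\]
The operators $T_p$ commute, and the first assertion gives $T_{Du}f_u=0$.

Choose $r$ directions in $\cU$ whose fields $N_u$ form a basis of $\fm$. By continuity of $q$, they have neighbourhoods $O_1,\dots,O_r$ in $\Sp$ such that $N_{u_1},\dots,N_{u_r}$ is a basis for all $u_i\in O_i\cap\cU$. Fix $u_0\in\cU$. For any such $u_i$, the function $f_{u_0}$ is a linear combination of the $f_{u_i}$. Therefore
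\[
T_{Du_1}\cdots T_{Du_r}f_{u_0}=0\qquad\text{for all }u_i\in O_i\cap\cU .
\]

For any measurable $f$, the set $\{p:T_pf=0\}$ is a closed subgroup of $\R^d$. Suppose such a subgroup contains $D(O_i\cap\cU)$. Then it contains an open cap of the sphere of radius $D$. Its identity component is a linear subspace which contains all differences of points of the cap. Since $d\geq2$, the subgroup is $\R^d$.

Applying this to each factor in turn gives $T_{p_1}\cdots T_{p_r}f_{u_0}=0$ for all $p_i\in\R^d$. In other words,
\[
(\Delta_{Rp_1}\cdots\Delta_{Rp_r}F)(g\ell_{u_0})=0\qquad\text{for almost every }g .
\]
By Fubini's theorem and the substitution $p_i\mapsto R^Tp_i$, the second assertion holds for almost all $(p_1,\dots,p_r)$. By continuity it holds for all.
\end{proof}

\begin{lem}\label{degzero}
If $F\in\cF$ has the form $F(y,n)=f(n)$, then $f(n)=b\cdot n$ for some $b\in\R^d$.
\end{lem}
\begin{proof}
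Let $\mathcal H_k$ be the space of real spherical harmonics of degree $k$. Let $\mathcal E\subset L^2(\Sp)$ be the space of functions
\[
u\mapsto b\cdot u+u\cdot Aq(u),\qquad [b,A]\in\fg .
\]
It contains $\mathcal H_1$, and $\dim\mathcal E/\mathcal H_1\leq d(d-1)/2$.

By (F2) and Fubini's theorem, $f\circ R\in\mathcal E$ for almost every $R$. So $f\in L^2$, and by continuity all rotations of $f$ lie in $\mathcal E$. Their span is a sum of spaces $\mathcal H_k$, because these are irreducible and pairwise inequivalent under $\mathrm{SO}(d)$. For $k\geq2$,
\[
\dim\mathcal H_k\geq\dim\mathcal H_2=\frac{d(d+1)}2-1>\frac{d(d-1)}2,
\]
so $\mathcal H_k$ cannot occur. Since $f$ is odd by (F1), $\mathcal H_0$ does not occur either.
\end{proof}

\begin{lem}\label{induct}
Let $F\in\cF$. Suppose that for every $p\in\R^d$ there is $Y_p\in\fg$ with $\Delta_pF=F_{Y_p}$. Then $F=F_Y$ for some $Y\in\fg$.
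\end{lem}
\begin{proof}
The linear map $Y\mapsto F_Y$ is injective, so $p\mapsto Y_p$ is continuous. By Fubini's theorem, there is $y_0$ such that
\[
F(y_0+p,n)=F(y_0,n)+n\cdot Y_p(y_0)\qquad\text{for almost every }(p,n).
\]
Thus $F(y,n)=f(n)+n\cdot X(y)$ almost everywhere, with $X$ continuous. It follows that $X(y+p)-X(y)=Y_p(y)$ for all $y$ and $p$. All third differences of $X$ therefore vanish, and $X$ is a polynomial.

By \textsc{Lemma} \ref{period}, the polynomial $\tau\mapsto n\cdot X(y+\tau n)$ has period $D$, so it is constant. Hence the Jacobian matrix of $X$ is skew at every point, which means that $X\in\fg$. Now apply \textsc{Lemma} \ref{degzero} to $F-F_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $F$ be given by \textsc{Lemma} \ref{descend}. All its iterated differences lie in $\cF$, and those of order $r$ vanish by \textsc{Lemma} \ref{period}. By \textsc{Lemma} \ref{induct} and descending induction on the order, each of its iterated differences is of the form $F_Y$, and finally so is $F$ itself. For each $u\in\cU$ we then have $\langle U(g)-Y,g\ell_u\rangle=0$ for almost every $g$. Finitely many of the $N_u$ span $\fm$. Hence $U(g)-Y$ is orthogonal to $\fm_g$, and so lies in $\fk_g$, for almost every $g$.
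\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L. Arkeryd and C. Cercignani, \emph{On a functional equation arising in the kinetic theory of gases}, Rend. Mat. Acc. Lincei (9) \textbf{1} (1990), 139--149.

\bibitem{BQ} F. S. Beckman and D. A. Quarles, Jr., \emph{On isometries of Euclidean spaces}, Proc. Amer. Math. Soc. \textbf{4} (1953), 810--815.

\bibitem{Ce} C. Cercignani, \emph{Are there more than five linearly-independent collision invariants for the Boltzmann equation?}, J. Stat. Phys. \textbf{58} (1990), 817--823.

\bibitem{CFW} C. Cox, R. Feres and W. Ward, \emph{Differential geometry of rigid bodies collisions and non-standard billiards}, arXiv:1501.06536.

\bibitem{KLR} A. M. Kagan, Yu. V. Linnik and C. R. Rao, \emph{Characterization Problems in Mathematical Statistics}, Wiley, 1973.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

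\bibitem{SW} L. Saint-Raymond and M. Wilkinson, \emph{On collision invariants for linear scattering}, Comm. Pure Appl. Math. \textbf{71} (2018), 1494--1534; arXiv:1507.07601.

\bibitem{TT} S. Takata and A. Takahashi, \emph{Note on the summational invariant and corresponding local Maxwellian for the Enskog equation}, arXiv:2312.03183.

\bibitem{W1} M. Wilkinson, \emph{On the non-uniqueness of physical scattering for hard non-spherical particles}, Arch. Ration. Mech. Anal. \textbf{235} (2020), 2055--2083; see also arXiv:1805.04615.

\bibitem{W2} M. Wilkinson, \emph{A Lie algebra-theoretic approach to characterisation of collision invariants of the Boltzmann equation for general convex particles}, arXiv:2110.10558.

\end{thebibliography}

\end{document}
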